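# On a theorem of Artin for arbitrary Coxeter graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Coxeter graphs for which the colored Artin group, the kernel of the standard epimorphism $A\to W$, is a characteristic subgroup of the Artin group $A$. There are exactly two obstructions, each located at a single vertex. This extends the theorem of Artin, Cohen–Paris and Franco–Paris from spherical type to all types, and answers a question of Soroko. As an application, a Coxeter graph with no label $\infty$ is determined by its Artin group. The proofs use the recent solutions of the $K(\pi,1)$ and parabolic intersection conjectures.

AMS Subject Classification: Primary 20F36; Secondary 20F55, 20F28. Keywords: Artin groups, Coxeter groups, characteristic subgroups, isomorphism problem.

## 1. Introduction

Artin [Art] showed in 1947 that every automorphism of a braid group preserves the pure braid group. Cohen and Paris [CP] extended this to irreducible Artin groups of spherical type, and Franco and Paris [FP] removed the irreducibility hypothesis.

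**Theorem 1.1** ([Art], [CP], [FP]). *In an Artin group of spherical type, the colored Artin group is characteristic.*

Throughout, $\Gamma$ is a Coxeter graph with finite vertex set $S$ and Coxeter matrix $(m_{s,u})$. Its *Artin group* $A$ has generators $\sigma_s$ $(s\in S)$ and relations $\sigma_s\sigma_u\sigma_s\cdots=\sigma_u\sigma_s\sigma_u\cdots$, with $m_{s,u}$ letters on each side, whenever $m_{s,u}\neq\infty$. Adding the relations $\sigma_s^2=1$ gives the Coxeter group $W$. The kernel $CA$ of the epimorphism $\mu:A\to W$, $\sigma_s\mapsto s$, is the *colored* (or *pure*) *Artin group*. Objects attached to a second graph $\Gamma'$ carry a prime.

We identify a subset $X\subset S$ with the full subgraph it spans. It generates subgroups $A_X$ and $W_X$, whose conjugates are called *parabolic*. We call $X$ *spherical* if $W_X$ is finite, and we write $X^\perp$ for the set of $u\in S$ with $m_{u,x}=2$ for all $x\in X$.

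Outside spherical type, the conclusion of Theorem 1.1 may fail, as it does for free groups. It can be decided in families whose automorphisms are known, such as right-angled groups [Lau], large-type groups with no label $\infty$ [Vas1], and types $\tilde A_n$ and $\tilde C_n$ [CC]. Soroko observed that it fails for $\tilde C_n$. He asked for which non-spherical graphs it holds, and in particular whether it holds for the remaining affine types [Sor, Question 1]. We give a complete answer.

Call a vertex $s$ *free* if $m_{s,u}\in\{2,\infty\}$ for all $u\ne s$. Call $s$ *exceptional* if one of the following holds.

* **(a)** The vertex $s$ is free, and $W_{s^\perp}$ is centralized by some element of $W_{S\setminus\{s\}}$ that does not belong to $W_{s^\perp}$.
* **(b)** The vertex $s$ is an end of a full subgraph $X$ of type $\tilde C_n$, $n\ge2$, and every $u\notin X$ with $m_{s,u}\ne\infty$ lies in $X^\perp$.

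Here $\tilde C_n$ is the path with $n+1$ vertices whose first and last edges have label 4 and whose other edges have label 3.

**Theorem 1.2.** *Let $\Gamma$ be any Coxeter graph. Then $CA$ is characteristic in $A$ if and only if $\Gamma$ has no exceptional vertex.*

The positive half also holds for isomorphisms between different Artin groups.

**Theorem 1.3.** *If neither $\Gamma$ nor $\Gamma'$ has an exceptional vertex, then every isomorphism $A\to A'$ maps $CA$ onto $CA'$. In particular, it induces an isomorphism $W\to W'$.*

**Corollary 1.4.** *Suppose that $\Gamma$ has no label $\infty$.*

*(i) The subgroup $CA$ is characteristic if and only if no component of $\Gamma$ is of type $\tilde C_n$. In particular, it is characteristic in types $\tilde B_n$ $(n\ge3)$, $\tilde D_n$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, $\tilde F_4$ and $\tilde G_2$.*

*(ii) If $\Gamma'$ is any Coxeter graph with $A'\cong A$, then $\Gamma'\cong\Gamma$.*

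Part (ii) was known when both graphs are spherical [Par1], when both are spherical or affine [HNRSV], and when $\Gamma$ is of large type [Vas2], [MV]. We rely on the following two results, which at present are available as preprints.

**Theorem 1.5** (OpenAI, [OA1], [OA2]). *For every Coxeter graph with finitely many vertices,*

*(i) the Salvetti complex is aspherical;*

*(ii) every intersection of parabolic subgroups of $A$ is parabolic.*

Part (ii) is needed only when one of the graphs has a label $\infty$. Part (i) is published for spherical and affine graphs [Del], [PS], so for these graphs Corollary 1.4(i) rests on published work alone.

The proof in [CP] classifies all epimorphisms $A\to W$, type by type and partly by computer. We do not attempt such a classification. Instead we study the order of the image in $W'$ of a standard generator of $A$. Actions on trees and a finiteness property of roots show that this order is finite in the absence of exceptional vertices. Homology mod 2 then shows that it equals 2. In particular, we obtain a uniform proof of Theorem 1.1.

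Section 2 treats roots, and Section 3 constructs the automorphisms attached to exceptional vertices. Section 4 compares two Artin structures on one group. Images of infinite and of finite order are the subjects of Sections 5 and 6. Section 7 deals with free vertices and completes the proofs.

## 2. Parabolic subgroups and roots

A subgroup $H$ of a group is *root-closed* if $x^k\in H$ with $k\geq1$ implies $x\in H$. We call a Coxeter graph, or its Coxeter group, *Euclidean* if the graph is connected, affine, and has at least three vertices. We use the following facts about Coxeter groups.

* **(C1)** Every subset $E\subset W$ lies in a smallest parabolic subgroup $\mathrm{Pc}(E)$, which is finite if $\langle E\rangle$ is finite. A parabolic subgroup properly contained in another is a parabolic subgroup of it, of smaller rank [Bou], [Kra].
* **(C2)** If no component of $X$ is spherical, then the normalizer of $W_X$ is $W_X\times W_{X^\perp}$ [Deo], [Kra].
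* **(C3)** If $W$ is irreducible, infinite and not Euclidean, and $\mathrm{Pc}(w)=W$, then $\langle w\rangle$ has finite index in the centralizer of $w$ [Kra, Cor. 6.3.10].
* **(C4)** An infinite irreducible Coxeter group has trivial center, has no nontrivial finite normal subgroup, and is not a nontrivial direct product [Par2]. It is virtually abelian only if it is affine [Dav]. The center of any Coxeter group has exponent at most 2 [Bou].

For $w\in W$, let $\tilde w\in A$ be the positive lift of a reduced expression of $w$. For spherical $X$, let $\Delta_X$ be the lift of the longest element of $W_X$. We use the following facts about Artin groups.

* **(A1)** The group $A_X$ is the Artin group of $X$, and $A_X\cap A_Y=A_{X\cap Y}$ [Lek]. If $A_X\subset gA_Xg^{-1}$, then equality holds. This follows from [BP, Thm. 1.1] by comparing ranks in $W$.
* **(A2)** Let $X$ be spherical. Then $\Delta_X^2$ is central in $A_X$. If $X$ is connected, $\Delta_X^2$ is a positive power of the product of the $\sigma_x$ $(x\in X)$, taken in any order [BS]. Parabolic subgroups of $A_X$ are root-closed in $A_X$ [CGGW, Section 8].

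The *walls* of a word $\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_p}^{\varepsilon_p}$ are the reflections $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$. The sum $\sum\varepsilon_it_i$, taken in the free abelian group on the reflections, depends only on the element $g$ represented by the word. We denote it by $\lambda(g)$. On $CA$ the map $\lambda$ is a homomorphism, equivariant under conjugation ([Tit]; compare [CP, Lemma 3.7]). For spherical $Y$, the element $\lambda(\Delta_Y^2)$ is twice the sum of the reflections of $W_Y$.

Let $d(\Gamma)$ be the largest size of a spherical subset, which is the dimension of the Salvetti complex. Taking the elements $\Delta_Y^2$ along a longest chain of nonempty spherical subsets, and using Theorem 1.5(i), we obtain the following.

* **(A3)** The group $CA$ contains a free abelian subgroup of rank $d(\Gamma)$ on which $\lambda$ is injective. The group $A$ has cohomological dimension $d(\Gamma)$, and in particular is torsion-free.

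We also need the retraction $\pi_X:A\to A_X$ of [GP], [ChP] and [BP, Prop. 2.3]. Given a word, delete the letters whose wall is not in $W_X$. Replace each remaining letter by some $\sigma_x^{\pm1}$ with $x\in X$, keeping its sign, in the unique way that leaves its wall unchanged. This gives a well-defined map which is the identity on $A_X$. If $\mu(g)\in W_X$, the definition gives $\mu\pi_X(g)=\mu(g)$ and $\pi_X(gh)=\pi_X(g)\pi_X(h)$. So $\pi_X$ is a homomorphism on $\mu^{-1}(W_X)$. A retraction onto a normal subgroup yields a direct product, whence

$$N_A(A_X)\cap\mu^{-1}(W_X)=A_X\times R_X,\qquad R_X=\{r\in N_A(A_X)\cap CA:\ \pi_X(r)=1\}. \tag{2.1}$$

**Lemma 2.1.** *If $s,u\in S$ and $wsw^{-1}=u$, then $\tilde w\sigma_s\tilde w^{-1}=\sigma_u$.*

**Proof.** If $v=ws=uw$ is longer than $w$, then $\tilde w\sigma_s=\tilde v=\sigma_u\tilde w$. Otherwise $\tilde w=\tilde v\sigma_s$, and the first case applies to $v$. $\square$

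The next lemma shows that the roots of a colored element have only finitely many images in $W$.

**Lemma 2.2.** *Let $g\in CA$ be represented by a word with set of walls $\mathcal A$. If $x^k=g$ with $k\ge1$, then the finite group $P=\mathrm{Pc}(\mu(x))$ is generated by $P\cap\mathcal A$.*

**Proof.** Choose $h\in A$ with $\mu(h)P\mu(h)^{-1}=W_X$. Compute $\pi_X(hgh^{-1})$ using the given word for $g$. Since $\mu(g)=1$, the letters of $h^{-1}$ retrace those of $h$. So the result has the form $h_0g_0h_0^{-1}$, where $g_0$ comes from the letters of $g$.

Let $Y\subset X$ be the set of vertices occurring in $g_0$. The walls of the letters of $g_0$ are the elements of $\mu(h)(P\cap\mathcal A)\mu(h)^{-1}$, and they generate $Q=\mu(h_0)W_Y\mu(h_0)^{-1}$. Now $\pi_X(hxh^{-1})^k\in h_0A_Yh_0^{-1}$, so $\pi_X(hxh^{-1})\in h_0A_Yh_0^{-1}$ by (A2). Hence $Q$ contains $\mu(hxh^{-1})$, whose parabolic closure is $W_X$. Thus $Q=W_X$. $\square$

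**Lemma 2.3.** *Let $X$ be spherical, let $f:A_X\to A'$ be a homomorphism into any Artin group, and put $H=\mu'f(A_X)$.*

*(i) If $\mu'f(\Delta_Y^2)$ has finite order for each component $Y$ of $X$, then the center of $H$ has finite index.*

*(ii) If $H$ is infinite, then its center contains an element of infinite order.*

*(iii) If every $\mu'f(\sigma_x)$, $x\in X$, has finite order, then $H$ is finite.*

**Proof.** (i) Since $H$ is finitely generated, it suffices to show that $[H,H]$ is finite. For this we may assume that $X$ is connected. Let $E\subset A_X$ consist of the products of all the generators, in all possible orders, together with their conjugates.

By (A2), the elements of $f(E)$ are roots of a single element $f(\Delta_X^{2k})\in CA'$. By Lemma 2.2, the set $\mu'f(E)$ is finite. It is stable under conjugation in $H$ and consists of elements of finite order. So it generates a finite normal subgroup $F$, by Dietzmann's lemma. In $H/F$, both $\sigma_x\sigma_y$ and $\sigma_y\sigma_x$ map to the inverse of the product of the remaining generators. Hence $H/F$ is abelian.

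(ii) Either some $\mu'f(\Delta_Y^2)$ has infinite order, or (i) applies.

(iii) A central element of infinite order is a hyperbolic isometry of the Davis complex of $W'$, which is CAT(0) [Dav]. Translation along its axes gives a nonzero homomorphism $H\to\mathbb R$ [BH, II.6.8]. This is impossible when $H$ is generated by elements of finite order. Now apply (ii). $\square$

**Lemma 2.4.** *Parabolic subgroups of $A$ are root-closed.*

**Proof.** Let $x^k$ lie in a parabolic subgroup $P$. By Theorem 1.5(ii), the intersection of the groups $x^iPx^{-i}$ $(0\le i<k)$ is parabolic. It contains $x^k$ and is normalized by $x$. After conjugation it is $A_Y$, and we must show that $x\in A_Y$.

Let $Y_0$ be the union of the spherical components of $Y$, and put $Y_1=Y\setminus Y_0$. Then $\mu(x)$ normalizes $W_{Y_1}$, so it lies in $W_{Y_1}\times W_{Y_1^\perp}$ by (C2). Let $x_0$ be the second coordinate of $\pi_{Y_1\cup Y_1^\perp}(x)\in A_{Y_1}\times A_{Y_1^\perp}$. Then $x_0^k\in A_{Y_0}$, so a power of $x_0$ lies in $CA\cap A_{Y_0}$. Lemma 2.2 gives $\mu(x_0)\in W_{Y_0}$, and hence $\mu(x)\in W_Y$.

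By (2.1), $x\in A_Y\times R_Y$. Its second coordinate has finite order, so it is trivial by (A3). $\square$

## 3. Exceptional vertices

The automorphisms below are of familiar kinds. In case (a) they generalize the transvections of right-angled Artin groups [Lau]. In case (b) they extend an automorphism of the group of type $\tilde C_n$ from [CC].

**Proposition 3.1.** *If $s$ is exceptional, then there is an automorphism $\Psi$ of $A$ such that $\mu\Psi(\sigma_s)$ has infinite order. In particular, $CA$ is not characteristic.*

**Proof.** *Case (a).* Put $Z=s^\perp$, and let $w\in W_{S\setminus\{s\}}\setminus W_Z$ centralize $W_Z$. By Lemma 2.1, $\tilde w$ centralizes $A_Z$. So the map that sends $\sigma_s$ to $\sigma_s\tilde w$ and fixes the other generators is an automorphism. The element $sw$ has infinite order in $W=W_{Z\cup\{s\}}*_{W_Z}W_{S\setminus\{s\}}$.

*Case (b).* Number the vertices of $X$ consecutively as $s_0,\dots,s_n=s$, and write $\sigma_i$ for $\sigma_{s_i}$. The group $W_X$ acts on $\mathbb R^n$: the reflection $s_0$ changes the sign of $x_1$, the reflection $s_i$ swaps $x_i$ and $x_{i+1}$ for $0<i<n$, and $s_n$ replaces $x_n$ by $1-x_n$. Put

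$$\alpha=\sigma_{n-2}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{n-2},\qquad \beta=\sigma_{n-1}\alpha\sigma_{n-1},\qquad\gamma=\sigma_n\beta,$$

where $\alpha=\sigma_0$ if $n=2$.

The element $\beta$ is the lift of the sign change of $x_n$. By Lemma 2.1 it commutes with $\sigma_0,\dots,\sigma_{n-2}$, and hence with $\alpha$. Thus $\alpha\sigma_{n-1}\alpha$ commutes with $\sigma_{n-1}$, as does $\sigma_n\sigma_{n-1}\sigma_n$. Since $\alpha$ commutes with $\sigma_n$, the element

$$(\gamma\sigma_{n-1}^{-1})^2=(\sigma_n\sigma_{n-1}\sigma_n)(\alpha\sigma_{n-1}\alpha)$$

commutes with $\sigma_{n-1}$. Therefore $(\gamma^{-1}\sigma_{n-1})^2=(\sigma_{n-1}\gamma^{-1})^2$.

Every other defining relation involving $\sigma_n$ is a commutation with a generator that also commutes with $\beta$. So $\sigma_n\mapsto(\sigma_n\beta)^{-1}$, with the other generators fixed, defines an endomorphism $\Psi$. Reading words backwards shows that $\sigma_n\mapsto(\beta\sigma_n)^{-1}$ defines one too, and the two are mutually inverse. Finally, $\mu(\gamma)$ is a nonzero translation. $\square$

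## 4. Stars and links

A *class* of $\Gamma$ is a connected component of the graph obtained by keeping only the edges with odd label. Two generators are conjugate, in $A$ or in $W$, exactly when they belong to the same class. For a class $c$, let $\ell_c:A\to\mathbb Z$ send $\sigma_s$ to 1 if $s\in c$ and to 0 otherwise. These maps form a basis of $\mathrm{Hom}(A,\mathbb Z)$. Put

$$\mathrm{St}(c)=\{u\in S:\ m_{s,u}\neq\infty\text{ for some }s\in c\},\qquad \mathrm{Lk}(c)=\mathrm{St}(c)\setminus c.$$

A free vertex $s$ forms a class by itself, with link $s^\perp$.

Let $\mathcal T_c$ be the Bass–Serre tree of the splitting $A=A_{\mathrm{St}(c)}*_{A_{\mathrm{Lk}(c)}}A_{S\setminus c}$, and let $v_c$ be its base vertex with stabilizer $A_{\mathrm{St}(c)}$. The map $\ell_c$ vanishes on $A_{S\setminus c}$. So an elliptic element $g$ with $\ell_c(g)\ne0$ fixes exactly one vertex, which lies in the orbit of $v_c$.

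From now on we identify two Artin groups by means of an isomorphism. Thus $A=A'$ is one group with two Artin structures, and we put

$$a_s=\mu'(\sigma_s)\in W'\quad(s\in S),\qquad a'_t=\mu(\sigma'_t)\in W\quad(t\in S').$$

Every statement remains true when the two structures are exchanged. Conjugating either structure does not change the orders of these elements.

Call classes $c$ of $\Gamma$ and $c'$ of $\Gamma'$ *matched* if $\ell_c(\sigma'_t)$ and $\ell'_{c'}(\sigma_s)$ are both odd, for $s\in c$ and $t\in c'$. The sum of the products $\ell_c(\sigma'_t)\ell'_{c'}(\sigma_s)$ over all classes $c'$ equals $\ell_c(\sigma_s)=1$. Hence every class is matched with at least one class of the other graph.

**Proposition 4.1.** *Let $c$ and $c'$ be matched. After conjugating the second structure, one of the following holds.*

*(I) $A_{\mathrm{St}(c)}=A'_{\mathrm{St}(c')}$.*

*(II) $c=\{s\}$ and $c'=\{t\}$ with $s$ and $t$ free, and $A_{s^\perp}=A'_{t^\perp}$.*

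If neither graph has a label $\infty$, then (I) holds trivially. For the general case we need one lemma.

**Lemma 4.2.** *Let $A$ act without inversions on a tree, with root-closed edge stabilizers, and let $s$ belong to a class $c$.*

*(i) If $\sigma_s$ fixes exactly one vertex, then $A_{\mathrm{St}(c)}$ fixes that vertex.*

*(ii) If $\sigma_s$ is hyperbolic, then $A_{\mathrm{St}(c)}$ acts on its axis by translations.*

**Proof.** Let $u\neq s$ with $m=m_{s,u}\ne\infty$, and put $x=\sigma_s\sigma_u$. Then $x^m$ commutes with $\sigma_s$. If $x^m$ is elliptic, root-closedness shows that $x$ and $x^m$ have the same fixed subtree. If $x^m$ is hyperbolic, then $x$ and $x^m$ have the same axis.

In case (i), $x^m$ fixes the given vertex, so $x$ and $\sigma_u$ fix it too. In case (ii), $x^m$ acts on the given axis by a translation, possibly trivial, so $x$ and $\sigma_u$ do too.

If $m$ is odd, then $\sigma_u$ is conjugate to $\sigma_s$ in $A_{\{s,u\}}$. It therefore satisfies the same hypothesis, with the same vertex or axis, and the argument propagates through $c$. $\square$

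**Proof of Proposition 4.1.** Take $s\in c$ and $t\in c'$, and write $G=A_{\mathrm{St}(c)}$ and $G'=A'_{\mathrm{St}(c')}$. By Lemma 2.4, Lemma 4.2 applies to both $\mathcal T_c$ and $\mathcal T'_{c'}$. Three cases arise.

*Case 1: $\sigma_s$ is elliptic on $\mathcal T'_{c'}$ and $\sigma'_t$ is elliptic on $\mathcal T_c$.* By Lemma 4.2(i), each of $G$ and $G'$ lies in a conjugate of the other. By (A1), they are conjugate, which is (I).

*Case 2: exactly one of the two elements is hyperbolic,* say $\sigma_s$. Then $\sigma'_t$ lies in a conjugate of $G$, so it acts by a translation on a line of $\mathcal T'_{c'}$. This is impossible, since it fixes exactly one vertex of that tree.

*Case 3: both elements are hyperbolic.* Let $N$ be the kernel of the action of $G$ on the axis of $\sigma_s$, so that $G/N\cong\mathbb Z$. Then $N$ lies in a conjugate of $A'_{\mathrm{Lk}(c')}\subset G'$. Hence $N$ acts by translations on a line of $\mathcal T_c$. Since $N$ fixes $v_c$, it fixes this line pointwise, and so it fixes an edge at $v_c$. As $N$ is normal in $G$, we get $N\subset A_{\mathrm{Lk}(c)}$.

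If $3\le m_{s,u}<\infty$ for some $u$, then $[\sigma_s,\sigma_u]\in N$ gives $(su)^2\in W_{\mathrm{Lk}(c)}$, which is false. So $s$ is free, $G=\langle\sigma_s\rangle\times A_{s^\perp}$, and $N=A_{s^\perp}$. By symmetry, $t$ is free, and each of $A_{s^\perp}$ and $A'_{t^\perp}$ lies in a conjugate of the other. Now (A1) gives (II). $\square$

To exploit (II), we describe the normalizer of the link of a free vertex.

**Lemma 4.3.** *Let $s$ be free. Put $Z=s^\perp$ and $F_s=N_{W_{S\setminus\{s\}}}(W_Z)/W_Z$.*

*(i) The group $N_A(A_Z)$ is generated by $\sigma_s$ and $N_A(A_Z)\cap A_{S\setminus\{s\}}$. Its image under $\mu$ is $N_W(W_Z)$.*

*(ii) We have $N_W(W_Z)/W_Z=\langle s\rangle*F_s$.*

*(iii) If $s$ is not exceptional, then $F_s$ is finite, and the centralizer of $W_Z$ maps into the kernel of the projection $\langle s\rangle*F_s\to F_s$.*

**Proof.** By (A1), the normalizer of $A_Z$ acts transitively on the edges of the subtree of $\mathcal T_{\{s\}}$ fixed by $A_Z$. So it is the amalgam over $A_Z$ of its intersections with the two base vertex groups. The same argument in $W$, using (C1), gives (ii).

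If $w$ normalizes $W_Z$, then the shortest element of $wW_Z$ permutes $Z$ by conjugation. Its lift normalizes $A_Z$, by Lemma 2.1. This completes the proof of (i).

If $s$ is not exceptional, these shortest elements embed $F_s$ in $\mathrm{Sym}(Z)$. Moreover, the retraction $W\to W_{S\setminus\{s\}}$ that kills $s$ maps the centralizer of $W_Z$ into $W_Z$. This proves (iii). $\square$

**Corollary 4.4.** *Let $s$ be free, and let $c'$ be matched with $\{s\}$. In case (I), $a_s^2=1$. In case (II), $a_s^2=1$ provided that $a_s$ has finite order.*

**Proof.** In case (I), $a_s$ is central in the Coxeter group $W'_{\mathrm{St}(c')}$, and (C4) applies.

In case (II), $a_s$ centralizes $W'_{t^\perp}$. Its image in $\langle t\rangle*F'_t$ has finite order and contains an odd number of letters $t$, so it is conjugate to $t$. Hence $a_s$ is conjugate to $tw$, where $w$ is central in $W'_{t^\perp}$. Again (C4) applies. $\square$

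## 5. Images of infinite order

**Proposition 5.1.** *If $s$ is not free and $a_s$ has infinite order, then $s$ is exceptional of type (b).*

Three lemmas prepare the proof. For an element $w$ of a Coxeter group, let $P^\infty(w)$ be the smallest of the subgroups $\mathrm{Pc}(w^k)$, $k\ge1$. It equals $\mathrm{Pc}(w^k)$ for all sufficiently divisible $k$. Its irreducible factors are infinite, and it is trivial exactly when $w$ has finite order.

**Lemma 5.2.** *Suppose that $s\in c$ and $\mathrm{St}(c)=S$. Then every irreducible factor $P$ of $P^\infty(a_s)$ equals $W'_J$ for a Euclidean component $J$ of $\Gamma'$.*

**Proof.** Let $p$ be the coordinate in $P$ of $a_s^k$, for $k$ sufficiently divisible. Let $u\ne s$ with $m=m_{s,u}\ne\infty$. We claim that $a_u$ normalizes $P$, and that it commutes with $p$ if $P$ is not Euclidean.

The group $H=\langle a_s,a_u\rangle$ centralizes $w=(a_sa_u)^m$. After conjugation, $P^\infty(w)=W'_Y$, where $Y$ has components $Y_1,\dots,Y_r$. By (C2),

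$$H\subset W'_{Y_1}\times\cdots\times W'_{Y_r}\times W'_{Y^\perp},$$

and $P$ is a factor of $P^\infty(q)$ for one of the coordinates $q$ of $a_s$.

If $q$ lies in a Euclidean factor $W'_{Y_i}$, then $P=W'_{Y_i}$, because the proper parabolic subgroups of this factor are finite. The claim is then clear.

In every other factor, the projection of $H$ has center of finite index. For $W'_{Y_i}$ this follows from (C3). For $W'_{Y^\perp}$ it is obvious if $m=2$. If $m\geq3$, the coordinate of $w=\mu'(\Delta_{\{s,u\}}^2)$ in $W'_{Y^\perp}$ has finite order. So we may apply Lemma 2.3(i) to $\pi'_{Y\cup Y^\perp}$, restricted to $A_{\{s,u\}}$ and followed by the projection onto $A'_{Y^\perp}$.

In these remaining cases $a_u$ commutes with $q^k$. It thus normalizes $P^\infty(q)$ and, by (C2), each of its factors. The claim follows.

If $m$ is odd, then $a_u$ is conjugate to $a_s$ in $H$. So $P$ is also a factor of $P^\infty(a_u)$, with the same element $p$ in the non-Euclidean case. The claim therefore extends to all $u\in\mathrm{St}(c)=S$. Thus $P$ is normal in $W'$, and (C2) gives $P=W'_J$ for a component $J$. If $J$ were not Euclidean, then $p$ would be central, contrary to (C4). $\square$

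For a component $X$ of $\Gamma$, let $p_X:A\to A_X$ be the projection.

**Lemma 5.3.** *For every non-spherical component $J$ of $\Gamma'$, there is a non-spherical component $X$ of $\Gamma$ with $\ker p_X=\ker p'_J$.*

**Proof.** The images under $\mu'p'_J$ of the groups $A_X$, for the various components $X$, commute with each other and generate $W'_J$. By (C4), one of them is $W'_J$ and the others are trivial. Let $X$ be that component. It is not spherical, by Lemma 2.3(ii) and (C4).

Put $G_1=p'_J(A_X)$ and $G_2=p'_J(A_{S\setminus X})\subset CA'$. An element $g\in G_2$ commutes with $G_1$. So the support of $\lambda'(g)$ is a finite set of reflections of $W'_J$ which is stable under conjugation. It generates a finite normal subgroup, so $\lambda'(g)=0$ by (C4).

By (A3), choose a free abelian subgroup $\Lambda\subset CA'\cap A'_J$ of rank $d(J)$ on which $\lambda'$ is injective. For $h\in\Lambda$ we have $p'_Jp_X(h)\in hG_2$. So $\Lambda_1=p'_Jp_X(\Lambda)$ is a free abelian subgroup of $G_1\cap CA'$ of rank $d(J)$ on which $\lambda'$ is injective. A nontrivial $g\in G_2$ would generate with $\Lambda_1$ a free abelian subgroup of $A'_J$ of rank $d(J)+1$. This contradicts (A3).

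Hence $G_2=1$, that is, $\ker p_X\subset\ker p'_J$. By symmetry, $\ker p'_{J_1}\subset\ker p_X$ for some component $J_1$. This forces $J_1=J$. $\square$

**Lemma 5.4.** *Suppose that $\Gamma$ is connected and that $\Gamma'$ is Euclidean with $n+1$ vertices.*

*(i) The graph $\Gamma$ is Euclidean with $n+1$ vertices.*

*(ii) If $a_s$ has infinite order, then $\Gamma$ is of type $\tilde C_n$ and $s$ is an end vertex.*

**Proof.** (i) By (A3), $d(\Gamma)=n\geq2$, so it suffices to show that $\Gamma$ is affine. It is not spherical, by Lemma 5.3. If some $a'_t$ has infinite order, we apply Lemma 5.2 with the two structures exchanged.

Otherwise, $P_Y=\mathrm{Pc}(\mu(A'_Y))$ is finite for each proper subset $Y\subset S'$, by Lemma 2.3(iii). So $P_Y$ has rank at most $n$. If $u\notin Y$, then $a'_u\notin P_Y$, for otherwise $W$ would equal the finite group $P_{S'\setminus\{u\}}$. Thus the rank of $P_Y$ increases strictly along a chain $\{t\}=Y_1\subsetneq\cdots\subsetneq Y_n$.

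It follows that $P_{\{t\}}$ has rank at most 1, so $(a'_t)^2=1$ for every $t$. Then $W$ is a quotient of $W'$, and it is affine by (C4).

(ii) The group $W'$ acts on an $n$-dimensional Euclidean space, and its linear part $W'_0$ is irreducible. Denote the linear part of $a_u$ by $\bar a_u$.

For $u\ne s$, the set $S\setminus\{u\}$ is spherical and $\mu'(A_{S\setminus\{u\}})$ is infinite. By Lemma 2.3(ii), this group centralizes a translation by a nonzero vector $e_u$. The vector $e_u$ is fixed by $\bar a_v$ for all $v\ne u$. By irreducibility, it is not fixed by $\bar a_u$. Applying $\bar a_u-1$ to a linear relation shows that the $n$ vectors $e_u$ are independent. Hence $\bar a_s=1$, and the $\bar a_u$ with $u\neq s$ are distinct reflections that generate $W'_0$.

So $a_s$ is a translation. It does not lie in $[W',W']$, because $\ell'_{c'}(\sigma_s)$ is odd for some $c'$. In every Euclidean type other than $\tilde C_n$, the graphs of $W'$ and $W'_0$ have the same number of classes. In those types the two abelianizations agree, and all translations lie in $[W',W']$. Therefore $\Gamma'$ is of type $\tilde C_n$.

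This is the only Euclidean type with three classes, so $\Gamma$ is of type $\tilde C_n$ too. If $s$ were not an end vertex, the reflections $\bar a_u$ would split into two nonempty commuting families, and $W'_0$ would be reducible. $\square$

**Proof of Proposition 5.1.** Let $c$ be the class of $s$, and let $c'$ be matched with $c$. Since $s$ is not free, Proposition 4.1 lets us work in the group $A_{\mathrm{St}(c)}=A'_{\mathrm{St}(c')}$.

By Lemma 5.2, $a_s$ has a coordinate of infinite order in $W'_J$, for some Euclidean component $J$ of $\mathrm{St}(c')$. Lemma 5.3 gives a component $X$ of $\mathrm{St}(c)$ and an isomorphism $A_X\cong A'_J$ compatible with the projections. Necessarily $s\in X$. By Lemma 5.4, $X$ is of type $\tilde C_n$ and $s$ is an end vertex. Finally, every $u\notin X$ with $m_{s,u}\ne\infty$ lies in $\mathrm{St}(c)\setminus X\subset X^\perp$. $\square$

## 6. Images of finite order

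**Proposition 6.1.** *Suppose that $a_s$ and $a'_t$ have finite order for all non-free vertices $s\in S$ and $t\in S'$. Then $a_s^2=1$ whenever $a_s$ has finite order.*

The proof rests on the following observation. Related results for braid groups, and in degree two, are due to Fuks [Fuk] and to Akita and Liu [AL].

**Lemma 6.2.** *The map $\mu_*:H_*(A;\mathbb F_2)\to H_*(W;\mathbb F_2)$ is injective.*

**Proof.** Let $\mathcal S$ be the cover of the Salvetti complex with deck group $W$. It has one cell $e(w,X)$ for each $w\in W$ and each spherical $X$. Let $\Sigma$ be the Davis complex, which is contractible and has one cell for each coset $wW_X$ with $X$ spherical. There is a $W$-equivariant cellular map $q:\mathcal S\to\Sigma$ that sends $e(w,X)$ homeomorphically onto the cell $wW_X$ [CD].

Take cellular chains with coefficients in $\mathbb F_2$, so that orientations play no role. Then $q$ induces an isomorphism $C_*(\mathcal S)_W\to C_*(\Sigma)_W$, since both sides have a basis indexed by the spherical subsets.

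The complex $C_*(\mathcal S)$ is free over $\mathbb F_2W$, and $C_*(\Sigma)$ is a resolution of $\mathbb F_2$. So, up to equivariant chain homotopy, $q$ factors through a free resolution of $\mathbb F_2$ over $\mathbb F_2W$. On coinvariants, the first map of this factorization induces $\mu_*$, by Theorem 1.5(i). Hence $\mu_*$ is injective. $\square$

Let $P$ be a finite Coxeter group, acting in its reflection representation. For $w\in P$ with $w^2=1$, put $E_w=\ker(w+1)$. Let $r(P)$ be the largest value of $\dim E_w$.

**Lemma 6.3.** *(i) Every reflection of $P$ belongs to a set of $r(P)$ pairwise commuting reflections.*

*(ii) If $B\subset P$ is abelian, then $\dim(B\otimes\mathbb F_2)\le r(P)$. If equality holds, then $b^2=1$ for all $b\in B$.*

**Proof.** If a root is orthogonal to $E_w$, then multiplying $w$ by the corresponding reflection enlarges $E_w$. Otherwise $E_w$ meets an open chamber $C$, and $wC=-C$, so $w$ is conjugate to the longest element. Thus $\dim E_w=r(P)$ if and only if $E_w$ meets an open chamber. Starting from a given reflection and multiplying repeatedly, we obtain (i).

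For (ii), put $B_0=\{b\in B:b^2=1\}$. This group has rank $k=\dim(B\otimes\mathbb F_2)$ and acts faithfully. So $k$ independent characters of $B_0$ occur in the representation. Let $w\in B_0$ be the element on which they all take the value $-1$. Then $k\le\dim E_w\le r(P)$.

If $k=r(P)$, then $E_w$ is the sum of the $k$ corresponding weight spaces, and each of them is a line. Every $b\in B$ preserves these lines, so $b^2$ fixes $E_w$ pointwise. Since $E_w$ meets an open chamber, $b^2=1$. $\square$

For a class $c$, let $r(c)$ be the largest value of $r(P)$ among the finite parabolic subgroups $P$ of $W$ that contain a conjugate of an element of $c$.

**Lemma 6.4.** *Let $c$ and $c'$ be matched, and suppose that $a_u$ has finite order for all $u\in\mathrm{St}(c)$. Then $r(c)\le r(c')$. If equality holds, then $a_s^2=1$ for all $s\in c$.*

**Proof.** Put $r=r(c)$. By Lemma 6.3(i), there are distinct commuting reflections $t_1,\dots,t_r$ in a finite parabolic subgroup of $W$, with $t_1$ conjugate to an element of $c$. Put $w_j=t_1\cdots t_j$. The groups $\mathrm{Pc}(w_j)$ form an increasing chain, and $\mathrm{Pc}(w_j)$ has rank $j$. After conjugation, $\mathrm{Pc}(w_j)=W_{Y_j}$, where

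$$\{s\}=Y_1\subset\cdots\subset Y_r\subset\mathrm{St}(c),\qquad s\in c.$$

The element $w_j$ acts as $-1$ in the reflection representation of $W_{Y_j}$. So it is the longest element of this group and is central in it. By Lemma 2.1, $\Delta_{Y_j}$ is central in $A_{Y_j}$. We therefore have a homomorphism $\iota:\mathbb Z^r\to A$ that sends the $j$-th basis vector to $\Delta_{Y_j}$. Its image contains $\sigma_s$.

Pull back the geometric representation of $W$ by $\mu\iota$. The result is the sum of a trivial representation and $r$ sign characters, and these characters form a basis of $H^1(\mathbb Z^r;\mathbb F_2)$. So its $r$-th Stiefel–Whitney class is nonzero. It follows that the fundamental class of $\mathbb Z^r$ has nonzero image in $H_r(A;\mathbb F_2)$. By Lemma 6.2, applied to the second structure, it also has nonzero image in $H_r(W';\mathbb F_2)$.

Put $B=\mu'\iota(\mathbb Z^r)$. This abelian group is finite, by Lemma 2.3(iii). For any basis of $\mathbb Z^r$, the image of the fundamental class in $H_r(B;\mathbb F_2)$ is the Pontryagin product of the images of the basis vectors in $H_1(B;\mathbb F_2)=B\otimes\mathbb F_2$. If $\dim(B\otimes\mathbb F_2)<r$, we can choose the basis so that one factor vanishes. Hence $\dim(B\otimes\mathbb F_2)=r$.

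The finite group $P=\mathrm{Pc}(B)$ contains $a_s$. Since $\ell'_{c'}(\sigma_s)$ is odd and $P$ is generated by reflections, $P$ contains a conjugate of an element of $c'$. Lemma 6.3(ii) now gives $r\le r(P)\le r(c')$, and $a_s^2=1$ in the case of equality. The other generators of the class $c$ are conjugate to $\sigma_s$. $\square$

**Proof of Proposition 6.1.** We use induction on $|S|$. By Corollary 4.4 we may assume that $s$ is not free. Let $c$ be its class, and let $c'$ be matched with $c$. Then case (I) holds for this pair. We may replace $s$ by any element of $c$.

Suppose that $a_u$ has infinite order for some $u\in\mathrm{St}(c)$. Then $u$ is free, so $u\notin c$ and $c$ meets $u^\perp$. By Corollary 4.4, case (II) holds for $u$. So, after conjugation, $A_{u^\perp}=A'_{v^\perp}$ for some $v\in S'$. The two structures on this subgroup satisfy the hypothesis of the proposition, and induction applies.

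Suppose next that $a'_v$ has infinite order for some $v\in\mathrm{St}(c')$. Then $v$ is free, and $c'\neq\{v\}$ by Corollary 4.4. So $v^\perp$ contains some $t\in c'$. As before, $A'_{v^\perp}=A_{u^\perp}$ for some $u\in S$, after conjugation. Since $\ell_c(\sigma'_t)\ne0$, the class $c$ meets $u^\perp$, and induction applies again.

In the remaining case, Lemma 6.4 applies in both directions. Hence $r(c)=r(c')$ and $a_s^2=1$. $\square$

## 7. Free vertices and the proofs of the theorems

**Proposition 7.1.** *If neither $\Gamma$ nor $\Gamma'$ has an exceptional vertex, then $a_s^2=1$ for all $s\in S$.*

**Proof.** For non-free vertices, this follows from Propositions 5.1 and 6.1. Let $s$ be free, and put $Z=s^\perp$. By Corollary 4.4, we may assume that case (II) holds, so that $A_Z=A'_{t^\perp}$. It remains to show that $a_s$ has finite order.

By Lemma 4.3, the map $\mu'$ induces an epimorphism

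$$\theta:N_A(A_Z)\to G=\langle t\rangle*F,\qquad F=F'_t.$$

The group $F$ is finite, and $\alpha=\theta(\sigma_s)$ lies in the kernel of $G\to F$. Moreover, $G$ is generated by $\alpha$ and $\theta(H)$, where $H=N_A(A_Z)\cap A_{S\setminus\{s\}}$.

*Step 1: $\theta(H)$ is finite.* Since $F_s$ is finite, (2.1) shows that $A_Z\times(R_Z\cap H)$ has finite index in $H$. As $\theta(A_Z)=1$, it suffices to show that $\mu'(r)=1$ for all $r\in R_Z\cap H$. We first prove that $r\in A_{S\setminus\{u\}}$ for every free vertex $u$. For $u=s$ this holds by definition.

Let $u\in Z$. Then $r$ commutes with $\sigma_u$, so it fixes the vertex $v_{\{u\}}$ of $\mathcal T_{\{u\}}$. Thus $r=\sigma_u^jr_1$ with $r_1\in A_{u^\perp}$, and $1=\pi_Z(r)=\sigma_u^j\pi_Z(r_1)$. The map $\pi_Z$ replaces each letter it retains by a letter of the same class. So $\ell_{\{u\}}(\pi_Z(r_1))=0$, and hence $j=0$.

Let $u\notin Z\cup\{s\}$. Suppose that $A_Z$ fixes an edge of $\mathcal T_{\{u\}}$. Then a conjugate of $u$ centralizes $W_Z$. Applying the retraction that kills $s$, we may take this conjugate in $W_{S\setminus\{s\}}$. It is not in $W_Z$, because the class $\{u\}$ does not meet $Z$. So $s$ is exceptional, a contradiction. Hence $A_Z$ fixes only one vertex, the one with stabilizer $A_{S\setminus\{u\}}$. The element $r$ normalizes $A_Z$, so it fixes this vertex too.

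By (A1), $r\in CA\cap A_{S_0}$, where $S_0$ is the set of non-free vertices. So $r$ is a product of conjugates of elements $\sigma_v^{\pm2}$ with $v\in S_0$. Each of these lies in $CA'$, so $\mu'(r)=1$.

*Step 2: $\alpha^2=1$.* This is clear if $F=1$, so assume $F\neq1$. The finite group $\theta(H)$ maps onto $F$, and so it is conjugate to $F$. After conjugating in $G$, we have $G=\langle\alpha,F\rangle$.

Write $\alpha=f_1\beta f_2$, where $f_1,f_2\in F$ and the reduced form of $\beta$ begins and ends with $t$. Suppose that $\beta\ne t$. Then every nontrivial power of $\beta$ has a reduced form of length at least 3 that begins and ends with $t$. Alternating products of such powers with nontrivial elements of $F$ are reduced, so $t\notin\langle\beta,F\rangle=G$, which is absurd. Hence $\beta=t$. Since $\alpha$ maps trivially to $F$, we have $f_1f_2=1$, and so $\alpha^2=1$.

Thus $a_s^2$ lies in $W'_{t^\perp}$ and centralizes this group. By (C4), $a_s$ has finite order. $\square$

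**Proof of Theorems 1.2 and 1.3.** The group $CA$ is the normal closure of the elements $\sigma_s^2$. So Proposition 7.1 gives $CA\subset CA'$, and symmetry gives equality. This proves Theorem 1.3. Theorem 1.2 follows from the case $\Gamma'=\Gamma$ together with Proposition 3.1. $\square$

**Proof of Corollary 1.4.** (i) In the absence of labels $\infty$, a free vertex $s$ satisfies $s^\perp=S\setminus\{s\}$, so (a) cannot occur. Condition (b) says that $X$ is a component of $\Gamma$.

(ii) We first show that $\Gamma'$ has no label $\infty$. Suppose that $m'_{p,q}=\infty$, and consider the tree of the nontrivial splitting

$$A=A'_{S'\setminus\{p\}}*_{A'_{S'\setminus\{p,q\}}}A'_{S'\setminus\{q\}}.$$

If some $\sigma_s$ were hyperbolic, then Lemmas 2.4 and 4.2 would show that $A$ acts nontrivially by translations on a line. This is impossible, since $A$ is generated by the elliptic elements $\sigma'_t$.

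So all the $\sigma_s$ are elliptic. Each product $\sigma_s\sigma_u$ is elliptic too. Indeed, $\sigma_s$ and $\sigma_u$ commute with a power of it, so they would fix its axis pointwise if it were hyperbolic. By [Ser, I.6.5], $A$ fixes a vertex, a contradiction.

By Lemma 5.3, the non-spherical components $X$ of $\Gamma$ and $J$ of $\Gamma'$ correspond bijectively, with $\ker p_X=\ker p'_J$. Intersecting these kernels shows that the spherical parts of the two graphs have the same Artin group. These parts are therefore isomorphic, by [Par1].

It remains to compare $X$ with $J$, knowing that $A_X\cong A'_J$. If one of them is of type $\tilde C_n$, then by Lemma 5.4(i) the other is Euclidean with $n+1$ vertices. It has three classes, so it is also of type $\tilde C_n$. Otherwise, Theorem 1.3 gives $W_X\cong W'_J$. An infinite irreducible Coxeter group of finite rank with no label $\infty$ determines its graph ([FHM, Thm. 1], building on [CM]). Hence $X\cong J$. $\square$
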